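\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[An optimal set for the quantitative isoperimetric inequality]{A short proof of the existence of an optimal set for the quantitative isoperimetric inequality in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof that the ratio $\delta(\Omega)/\lambda^2(\Omega)$ between the isoperimetric deficit and the squared Fraenkel asymmetry attains its minimum among the planar sets which are not balls. The proof rests on the Fourier series of a support function and on a translation of connected components. It needs no symmetrization, no regularity theory and no earlier quantitative isoperimetric inequality.
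\end{abstract}

\section{Introduction}
Quantitative isoperimetric inequalities bound the distance of a set from a ball in terms of its excess of perimeter. This paper is concerned with the sets for which such a bound is attained in the plane.

Let $\Omega\subset\R^2$ be a Borel set with $0<|\Omega|<\infty$, and let $P(\Omega)$ be its De Giorgi perimeter. Sets which differ by a null set are identified. If $B_x$ is the ball with center $x$ and area $|\Omega|$, the \emph{isoperimetric deficit} and the \emph{Fraenkel asymmetry} of $\Omega$ are
$$
\delta(\Omega)=\frac{P(\Omega)}{P(B_0)}-1,\qquad
\lambda(\Omega)=\min_{x\in\R^2}\frac{|\Omega\Delta B_x|}{|\Omega|}.
$$
Fusco, Maggi and Pratelli \cite{FMP} proved, in every dimension, that
\begin{equation}\label{qisop}
\lambda^2(\Omega)\le C\,\delta(\Omega)
\end{equation}
with a constant depending only on the dimension. Other proofs can be found in \cite{FiMP}, \cite{CL1}, \cite{HL} and, for the plane, in \cite{LZDJ}. We give a new proof of the following result, which is Theorem 1.1 of Bianchini, Croce and Henrot \cite{BCH} and also follows from the earlier work of Cicalese and Leonardi \cite{CL1}, \cite{CL2}.

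\begin{thm}\label{main}
The functional
$$
\F(\Omega)=\frac{\delta(\Omega)}{\lambda^2(\Omega)}
$$
attains its infimum in the class of Borel sets $\Omega\subset\R^2$ of finite positive area which are not balls.
\end{thm}

The proof also shows that the minimum is positive, so that it yields (\ref{qisop}) in the plane.

\medskip
A minimizing sequence could fail to provide a minimizer in two ways: it could converge to a ball, or parts of it could escape to infinity. The known proofs exclude the first behaviour by showing that $\liminf\F\ge\frac{\pi}{8(4-\pi)}\approx0.457$ along sequences converging to a ball. This is larger than the minimum of $\F$ among convex sets, which is about $0.406$ and is attained by a stadium (see \cite{Ca}, \cite{AFN}). The asymptotic bound is due to Hall, Hayman and Weitsman \cite{HHW}, \cite{HH} for convex sets. For general sets it is obtained in \cite{CL1}, \cite{CL2} from a selection principle and the regularity theory of quasiminimizers of the perimeter, and in \cite{BCH} from a rearrangement and an asymptotic analysis by cases. The second behaviour is handled by concentration-compactness in \cite{CL2}, and by reducing the number of connected components in \cite{BCH}.

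We keep the general scheme of \cite{BCH}, including the comparison with a stadium, and replace both of its main steps. Our first observation is that the polar graph of the support function encloses the set. Hence Hurwitz's classical formula \cite{Hu}, applied to the convex hull of the largest component, bounds the asymmetry of an arbitrary set by an explicit function of its deficit. The second is that the sharp asymptotic constant is not needed. It is enough to get above $5/12$, and this is achieved by treating a single Fourier mode separately. The third is that the components need not be counted or modified: they can be placed in a row, with gaps proportional to their areas.

The reduction to a convex hull and the Fourier analysis of support functions are classical, see \cite{Gr}. For the asymmetry of convex sets near the ball, the closest works are \cite{HHW}, \cite{HH}, \cite{Fu} and \cite{BCH2}. In the last one, a linearization of the radial function leads to a Poincar\'e type inequality whose sharp constant was computed by Croce and Henrot \cite{CH}. Lemma \ref{fourier} below is a weaker form of that inequality, which we prove directly. None of these results on the asymmetry is used in our proof.

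In Section \ref{sec2} we prove the explicit inequality, Theorem \ref{explicit}, and apply it to sequences converging to a ball. In Section \ref{sec3} we confine a minimizing sequence to a fixed rectangle and prove Theorem \ref{main}.

\section{Sequences converging to a ball and the support function}\label{sec2}
Since $\delta$ and $\lambda$ are invariant under dilations, we work with sets $\Omega$ of area $\pi$, so that the balls $B_x$ have radius $1$. Set
$$
m(\Omega)=\max_{x\in\R^2}|\Omega\cap B_x|.
$$
The maximum exists because $x\mapsto|\Omega\cap B_x|$ is continuous and vanishes at infinity. We have
\begin{equation}\label{lambda}
\lambda(\Omega)=\frac2\pi\min_{x\in\R^2}|\Omega\setminus B_x|=2-\frac2\pi\, m(\Omega).
\end{equation}
In particular $\lambda\le2$, $\lambda$ vanishes only on balls, and $\lambda$ is continuous for the $L^1$ convergence of sets of area $\pi$.

We call a set \emph{regular} if it is open and bounded, with smooth boundary. Such a set has finitely many connected components, and its perimeter is the sum of theirs. Besides the isoperimetric inequality $P(E)^2\ge4\pi|E|$, we use the following textbook facts. We write $e_\theta=(\cos\theta,\sin\theta)$; integrals and norms in the variable $\theta$ are taken on $(0,2\pi)$.

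\begin{enumerate}
\item[(A)] If $|\Omega|=\pi$ and $P(\Omega)<\infty$, there are regular sets $\Omega_n$ of area $\pi$ with $|\Omega_n\Delta\Omega|\to0$ and $P(\Omega_n)\to P(\Omega)$. (See \cite[Theorem 13.8]{Ma} and the remarks following it; the area is restored by a dilation.)
\item[(B)] A sequence of sets contained in a fixed bounded set, with bounded perimeters, has a subsequence converging in $L^1$ to a set. The perimeter is lower semicontinuous for this convergence. (See \cite[Chapter 12]{Ma}.)
\item[(C)] If $K$ is a planar convex body, its support function $h(\theta)=\max_{x\in K}x\cdot e_\theta$ is Lipschitz, and
$$
P(K)=\int h,\qquad |K|=\frac12\int\big(h^2-h'^2\big).
$$
(See \cite[Chapter 4]{Gr}.)
\item[(D)] If $\omega$ is regular and connected, and $K$ is its closed convex hull, then $2\diam\omega\le P(\omega)$ and $P(K)\le P(\omega)$.
\end{enumerate}
To see (D), note that the projection of $\omega$ on $\R e_\theta$ is an interval of length $h(\theta)+h(\theta+\pi)$, covered at least twice by the projection of $\partial\omega$. Thus $2h(\theta)+2h(\theta+\pi)\le\int_{\partial\omega}|\tau\cdot e_\theta|\,ds$, where $\tau$ is the unit tangent. Taking the maximum over $\theta$ gives the first inequality, and integrating in $\theta$ gives the second.

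\begin{lemma}\label{largest}
Let $\Omega$ be a regular set of area $\pi$ and let $\omega$ be a component of largest area. Then
$$
|\omega|\ge\frac{\pi}{(1+\delta(\Omega))^2},\qquad
P(\omega)^2-4\pi|\omega|\le P(\Omega)^2-4\pi|\Omega|.
$$
\end{lemma}
\begin{proof}
Apply the isoperimetric inequality to each component $\omega_i$. First,
$$
\pi=\sum_i|\omega_i|\le\sqrt{|\omega|}\,\sum_i\frac{P(\omega_i)}{2\sqrt\pi}=\sqrt{\pi|\omega|}\,\big(1+\delta(\Omega)\big).
$$
Second, $P(\Omega)^2-4\pi|\Omega|\ge\sum_i\big(P(\omega_i)^2-4\pi|\omega_i|\big)$, and every term of this sum is nonnegative.
\end{proof}

From now on we set
$$
\kappa=1+\frac{40}{3\pi^2}.
$$
Since $\pi^2>9.8$, we have $\kappa<12/5$.

\begin{lemma}\label{fourier}
Let $u$ be a $2\pi$-periodic Lipschitz function, orthogonal to $1$, $\cos\theta$ and $\sin\theta$, and let $Q=\int(u'^2-u^2)$. Then
$$
\|u\|_2^2\le\frac Q3,\qquad \|u\|_1^2\le\frac{\pi\kappa}{4}\,Q.
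$$
\end{lemma}
\begin{proof}
Let $s=\operatorname{sign}u$. Denote by $u_k$ and $s_k$ the orthogonal projections of $u$ and $s$ on the span of $\cos k\theta$ and $\sin k\theta$. Then $Q=\sum_{k\ge2}(k^2-1)\|u_k\|_2^2$, which gives the first inequality. Moreover $\|u\|_1=\sum_{k\ge2}\int s_ku_k$. By the Cauchy--Schwarz inequality, and since $k^2-1\ge8$ for $k\ge3$,
$$
\|u\|_1^2\le Q\sum_{k\ge2}\frac{\|s_k\|_2^2}{k^2-1}
\le Q\left[\frac18\|s\|_2^2+\Big(\frac13-\frac18\Big)\|s_2\|_2^2\right].
$$
Write $s_2=a\cos2(\theta-\theta_0)$ with $a\ge0$. Since $|s|\le1$, we have $\|s\|_2^2\le2\pi$ and $\pi a=\int s\cos2(\theta-\theta_0)\le4$, whence $\|s_2\|_2^2=\pi a^2\le16/\pi$. The bracket is therefore at most $\frac\pi4+\frac{10}{3\pi}=\frac{\pi\kappa}4$.
\end{proof}

The next theorem is the main step of the proof.

\begin{thm}\label{explicit}
Let $\Omega$ be a set of area $\pi$ and finite perimeter. Write $\delta=\delta(\Omega)$ and $D=(1+\delta)^2-1$. Then
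\begin{equation}\label{key}
\lambda(\Omega)\le(1+\delta)\sqrt{\frac{\kappa D}{2}}+5D.
\end{equation}
\end{thm}
\begin{proof}
By (A) we may assume that $\Omega$ is regular. Let $\omega$ be a component of largest area, $K$ its closed convex hull and $h$ the support function of $K$. A translation by $v$ adds $v\cdot e_\theta$ to $h$. So, after translating $\Omega$, we have $h=r+u$, where $r$ is a constant and $u$ is orthogonal to $1$, $\cos\theta$ and $\sin\theta$. Let $Q=\int(u'^2-u^2)$.

By (C), $P(K)=2\pi r$ and $|K|=\pi r^2-Q/2$. Hence (D) and Lemma \ref{largest} give $0<r\le1+\delta$ and
\begin{equation}\label{hurwitz}
2\pi Q=P(K)^2-4\pi|K|\le P(\omega)^2-4\pi|\omega|\le P(\Omega)^2-4\pi^2=4\pi^2D.
\end{equation}

If a point $\rho e_\theta$ belongs to $K$, then $\rho\le h(\theta)$, by the definition of $h$. Furthermore,
$$
h^2-1=(r^2-1)+2ru+u^2\le D+2ru_++u^2,
$$
and $\int u_+=\frac12\|u\|_1$ because $u$ has mean zero. Integrating in polar coordinates, we obtain
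$$
|K\setminus B_0|\le\frac12\int(h^2-1)_+\le\pi D+\frac r2\|u\|_1+\frac12\|u\|_2^2.
$$
By (\ref{hurwitz}) and Lemma \ref{fourier}, $\|u\|_1\le\pi\sqrt{\kappa D/2}$ and $\|u\|_2^2\le2\pi D/3$. Finally, Lemma \ref{largest} gives $|\Omega\setminus\omega|\le\pi-\pi/(1+D)\le\pi D$. Therefore, by (\ref{lambda}),
$$
\lambda(\Omega)\le\frac2\pi\big(|K\setminus B_0|+|\Omega\setminus\omega|\big)
\le(1+\delta)\sqrt{\frac{\kappa D}{2}}+\frac{14}{3}D.\qedhere
$$
\end{proof}

\begin{cor}\label{nearball}
Let $\Omega_n$ be sets of area $\pi$ with $\lambda(\Omega_n)>0$ and $\lambda(\Omega_n)\to0$. Then
$$
\liminf_{n\to\infty}\F(\Omega_n)\ge\frac1\kappa>\frac5{12}.
$$
\end{cor}
\begin{proof}
We may assume that $\F(\Omega_n)$ converges to a finite limit $L$. Then $\delta(\Omega_n)\to0$, and $D_n=(2+\delta(\Omega_n))\,\delta(\Omega_n)$ satisfies $D_n/\lambda^2(\Omega_n)\to2L$. Dividing (\ref{key}) by $\lambda(\Omega_n)$ and passing to the limit, we get $1\le\sqrt{\kappa L}$.
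\end{proof}

\begin{rem}
The sharp form of the second inequality in Lemma \ref{fourier} is $\|u\|_1^2\le2(4-\pi)Q$, see \cite{CH}. With it, the same proof gives (\ref{key}) with $\kappa=8(4-\pi)/\pi$, and hence the optimal asymptotic bound of \cite{CL1} and \cite{BCH}. We do not need this refinement.
\end{rem}

\section{Existence theorem}\label{sec3}
We first exhibit a set which does better than every sequence converging to a ball.

\begin{lemma}\label{stadium}
Let $S$ be the set of points at distance less than $1/2$ from a segment of length $3\pi/4$. Then $\F(S)<5/12$.
\end{lemma}
\begin{proof}
We have $|S|=\pi$ and $P(S)=5\pi/2$, so $\delta(S)=1/4$. The stadium $S$ lies in a strip of width $1$. The chords of a unit ball get shorter with their distance from the center, and so
$$
m(S)\le\int_{-1/2}^{1/2}2\sqrt{1-y^2}\,dy=\frac\pi3+\frac{\sqrt3}{2}.
$$
By (\ref{lambda}) and $\pi^2>9.8$, we get $\lambda(S)\ge\frac43-\frac{\sqrt3}{\pi}>\frac79$. Thus $\F(S)<\frac{81}{196}<\frac5{12}$.
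\end{proof}

The following proposition prevents any loss of area at infinity.

\begin{prop}\label{row}
Let $\Omega$ be a regular set of area $\pi$ with $\delta(\Omega)\le2$. Then there is a regular set $\widetilde\Omega\subset R:=[0,4000]\times[0,10]$ such that
$$
|\widetilde\Omega|=\pi,\qquad P(\widetilde\Omega)=P(\Omega),\qquad\lambda(\widetilde\Omega)\ge\lambda(\Omega).
$$
\end{prop}
\begin{proof}
Let $\omega_1,\dots,\omega_N$ be the components of $\Omega$ and let $m=m(\Omega)$. By (D),
$$
\sum_i\diam\omega_i\le\frac{P(\Omega)}2\le3\pi<10.
$$
The largest component has area at least $\pi/9$, by Lemma \ref{largest}. It is covered by $100$ unit squares, hence by $100$ unit balls. Therefore $m\ge\pi/900$.

Let $d_i$ be the length of the projection of $\omega_i$ on the horizontal axis. On this axis, starting from $0$, take consecutive intervals $I_1,\dots,I_N$, where $I_i$ consists of a central part of length $d_i$ and of two \emph{margins}, one on each side, each of length $2|\omega_i|/m$. The total length of these intervals is at most $10+4\pi/m<4000$. Translate each $\omega_i$ into $R$ so that it projects onto the central part of $I_i$, and let $\widetilde\Omega$ be the union of the translates. Their closures are disjoint, so $\widetilde\Omega$ is regular and has the same area and perimeter as $\Omega$.

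By (\ref{lambda}), it remains to show that $|\widetilde\Omega\cap B|\le m$ for every unit ball $B$. If $B$ meets at most one component of $\widetilde\Omega$, this holds because that component is a translate of a subset of $\Omega$. Otherwise, let $J$ be the set of indices of the components met by $B$. The projection of $B$ is an interval of length $2$ which meets at least two central parts, so it contains a whole margin of $I_i$ for every $i\in J$. These margins do not overlap. Hence $\sum_{i\in J}2|\omega_i|/m\le2$, and
$$
|\widetilde\Omega\cap B|\le\sum_{i\in J}|\omega_i|\le m.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be the infimum of $\F$. By Lemma \ref{stadium}, $c<5/12$. By (A) and the continuity of $\lambda$, there is a minimizing sequence $\{\Omega_n\}$ of regular sets of area $\pi$, with $\lambda(\Omega_n)>0$ and $\F(\Omega_n)<5/12$. Since $\lambda\le2$, we have $\delta(\Omega_n)<5/3$. Proposition \ref{row} keeps the deficit and does not decrease the asymmetry, so we may assume that $\Omega_n\subset R$ for every $n$.

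By (B), a subsequence converges in $L^1$ to a set $\Omega_0\subset R$, and along it
$$
|\Omega_0|=\pi,\qquad\lambda(\Omega_0)=\lim_{n\to\infty}\lambda(\Omega_n),\qquad
\delta(\Omega_0)\le\liminf_{n\to\infty}\delta(\Omega_n).
$$
If $\lambda(\Omega_0)$ were zero, Corollary \ref{nearball} would give $c>5/12$. Thus $\Omega_0$ is not a ball and $\F(\Omega_0)\le c$, that is, $\Omega_0$ is a minimizer.

Finally, $\lambda(\Omega_0)>0$ implies $\delta(\Omega_0)>0$ by (\ref{key}). Hence $c>0$, and (\ref{qisop}) holds in the plane with the optimal constant $C=1/c$.
\end{proof}

\end{document}
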